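\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\gO}{\varOmega}
\newcommand{\cO}{\overline{\varOmega}}
\newcommand{\pl}{\partial}
\newcommand{\gd}{\delta}
\newcommand{\gl}{\lambda}
\newcommand{\cL}{\mathcal L_\varepsilon}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of quasilinear metastability]
{Metastability for quasilinear parabolic equations with drift: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Freidlin and Koralov, in the general form
due to Ishii and Souganidis, on the behavior at exponentially long times of
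quasilinear parabolic equations with a small diffusion and an attracting drift.
The tools are the maximum principle, an explicit barrier for the quasilinear
equation itself, and a logarithmic change of the unknown. No Harnack inequality or
parabolic regularity estimate is used, and the equilibrium may be degenerate.
\end{abstract}

\maketitle

\begin{quote}\small
\textsc{Notation.} For $\theta\in(0,1]$, $\mathbb S^n(\theta)$ is the set of symmetric
$n\times n$ matrices with eigenvalues in $[\theta,\theta^{-1}]$. The symbol $B_r$ stands
for an open ball of radius $r$ about the origin, always taken inside the domain $\gO$.
We put $Q:=\gO\times(0,\infty)$ and
$\pl_{\mathrm p}Q:=(\cO\times\{0\})\cup(\pl\gO\times(0,\infty))$.
Also $s_+:=\max\{s,0\}$, $\inf\emptyset:=\infty$ and $\sup\emptyset:=-\infty$.
Constants and radii are independent of $\ep$ unless they carry $\ep$ as an index, and
``for small $\ep$'' means for all $\ep$ in some interval $(0,\ep_0)$.
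\end{quote}

\section{Introduction}

This note concerns the limit, as $\ep\to0$, of $u^\ep(\cdot,\e^{\gl/\ep})$, where
$\gl>0$ and $u^\ep\in C(\overline Q)\cap C^{2,1}(Q)$ solves
\begin{equation}\label{pde}
\begin{cases}
u^\ep_t=\ep\tr[a(x,u^\ep)D^2u^\ep]+b(x)\cdot Du^\ep&\text{in } Q,\\
u^\ep=g&\text{on }\pl_{\mathrm p}Q.
\end{cases}
\end{equation}
Freidlin and Koralov \cite{FK} found this limit for smooth generic data, using the large
deviation theory of \cite{FW}. Ishii and Souganidis \cite{IS2}, building on their study
\cite{IS1} of linear equations, gave an analytic proof under weaker hypotheses. Our
purpose is to prove the main theorem of \cite{IS2} by a much shorter argument.

The data are as follows:
\begin{gather}
\gO\subset\R^n \text{ is a bounded $C^1$-domain containing $0$},\label{h1}\\
g\in C(\cO),\qquad a\in C(\cO\times\R;\mathbb S^n(\theta)),\qquad
b\in\Lip(\R^n;\R^n).\label{h2}
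\end{gather}
Let $X(t,x)$ be the flow of $\dot X=b(X)$ and $\nu$ the outer normal of $\gO$. We require that
\begin{equation}\label{h3}
\text{$0$ is a globally asymptotically stable equilibrium, and $b\cdot\nu<0$ on $\pl\gO$.}
\end{equation}
Conditions \eqref{h1}--\eqref{h3} are in force throughout.

For $c\in\R$ let
\[
H^c(x,p):=a(x,c)p\cdot p+b(x)\cdot p .
\]
The quasi-potential $V^c$ is the largest function in $\Lip(\cO)$ that vanishes at $0$
and is a viscosity subsolution of $H^c(x,Dv)=0$ in $\gO$. In particular $V^c\ge0$. Put
\[
M(c):=\min_{\pl\gO}V^c,
\]
and let $G^+(c)$ and $G^-(c)$ be the maximum and the minimum of $g$ over
$\{x\in\pl\gO:V^c(x)=M(c)\}$. Write $c_0:=g(0)$, $g_{\min}:=\min_{\cO}g$ and
$g_{\max}:=\max_{\cO}g$.

The theorem has two further hypotheses. The first is
\begin{equation}\label{g1}
G^+(c_0)=G^-(c_0)=:g_0,
\end{equation}
and it serves to define
\[
c_1:=\begin{cases}
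\inf\{c\ge c_0:G^-(c)\le c\}&\text{if } g_0\ge c_0,\\
\sup\{c\le c_0:G^+(c)\ge c\}&\text{if } g_0\le c_0.
\end{cases}
\]
The second is a crossing condition at $c_1$:
\begin{equation}\label{g2}
\begin{cases}
G^+(c)<c \text{ along a sequence } c\downarrow c_1,\ c>c_1,&\text{if } c_0\le c_1<g_{\max},\\
G^-(c)>c \text{ along a sequence } c\uparrow c_1,\ c<c_1,&\text{if } c_0\ge c_1>g_{\min}.
\end{cases}
\end{equation}
Finally, let $\bar c(\gl):=c_0$ if $0<\gl<M(c_0)$ and, for $\gl\ge M(c_0)$,
\[
\bar c(\gl):=\begin{cases}
\min\bigl(c_1,\ \inf\{c\in[c_0,c_1]:M(c)=\gl\}\bigr)&\text{if } c_1\ge c_0,\\
\max\bigl(c_1,\ \sup\{c\in[c_1,c_0]:M(c)=\gl\}\bigr)&\text{if } c_1\le c_0.
\end{cases}
\]
Both lines give $c_0$ when $c_1=c_0$.

\begin{thm}\label{main}
Assume \eqref{h1}--\eqref{g2} and, for $\ep\in(0,1)$, let
$u^\ep\in C(\overline Q)\cap C^{2,1}(Q)$ solve \eqref{pde}. If $\bar c$ is continuous at
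$\gl>0$, then $u^\ep(\cdot,\e^{\gl/\ep})\to\bar c(\gl)$ as $\ep\to0$, uniformly on compact
subsets of $\gO$.
\end{thm}

This is \cite[Theorem 1]{IS2} with one hypothesis removed: both \cite{FK} and \cite{IS2}
also assume that $b(x)\cdot x\le-b_0|x|^2$ near $0$ for some $b_0>0$.

We deduce the theorem from two one-sided estimates. The first says that, near the origin,
the solution cannot rise through a level $c$ much before the time $\e^{M(c)/\ep}$.
The second says that it never rises through a level with $G^+(c)<c$, and that it falls
through such a level within a time not much longer than $\e^{M(c)/\ep}$. The idea of
arguing one level at a time comes from \cite{FK}; see also \cite[Propositions 2--4]{IS2}.

\begin{prop}\label{A}
Let $c\ge c_0$ and $0<\gl<M(c)$. For every sufficiently small $\gd>0$ there are $r,T>0$
such that, for small $\ep$,
\[
u^\ep\le c+4\gd\quad\text{in } B_r\times[T,\e^{\gl/\ep}].
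\]
\end{prop}

\begin{prop}\label{B}
Let $c\in\R$ satisfy $G^+(c)<c$, and let $\mu>M(c)$. Every sufficiently small $\gd>0$ has
the following property. If $\rho>0$ and $s_\ep\ge0$ are such that
$u^\ep(\cdot,s_\ep)\le c+\gd$ in $B_\rho$ for small $\ep$, then there are $r,T>0$ such that,
for small $\ep$,
\[
u^\ep(x,s_\ep+T+t)\le c-\gd+6\gd\exp(-t\e^{-\mu/\ep})
\quad\text{for all }(x,t)\in B_r\times[0,\infty).
\]
\end{prop}

Let us explain where the simplification comes from. In \cite{FK} and \cite{IS2} one first
shows that $u^\ep(x,t)$ is close to $u^\ep(0,t)$ away from $\pl\gO$, so that the coefficient
$a(x,u^\ep)$ can be frozen and the linear theory applied. In \cite{IS2} this step takes the
Krylov--Safonov Harnack inequality, an iteration over scales and a doubling of the variables.
It leaves the coefficient uncontrolled near $\pl\gO$, which calls for a stability theorem
for state-constraints problems. The linear theory then needs two barriers from \cite{IS1},
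built from a smooth strict subsolution and a semiconcave strict supersolution of
Hamilton--Jacobi equations. Of these ingredients we keep only the smooth subsolution.
Two observations replace the others.

The first is that the coefficient matters only where $u^\ep$ touches a barrier, and there
the value of $u^\ep$ is known. This familiar remark does not suffice for the exponential
barriers of \cite{IS1,IS2}, which must become large and so leave the range where
$a(x,u)$ is close to $a(x,c)$. We use instead $c+\gd E$, where
\[
E=\log\bigl(1+\e^{(v-\mathrm{const})/\ep}\bigr)
\]
and $v$ is a smooth approximation of $V^c$. For this function the quadratic term of the
Hamiltonian comes with the factor $\e^{-E}$. At a contact point, either $E$ is moderate and
$u^\ep$ is close to $c$, or $E$ is large and the factor makes the value of $u^\ep$ irrelevant.

The second is that no supersolution of a Hamilton--Jacobi equation has to be constructed
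in order to make $u^\ep$ fall. We lower the same barrier at a speed of order $\e^{-\mu/\ep}$.
If the gap between it and $u^\ep$ closed, $\ep$ times the logarithm of the gap would yield in
the limit a subsolution too large to be compatible with the maximality of $V^c$.

The logarithmic transformation is due in this setting to Fleming and was combined with
viscosity solutions by Evans and Ishii \cite{EI}. The half-relaxed limits are those of Barles
and Perthame \cite{BP}; for viscosity methods in the linear exit problem see \cite{P,CCS}.
Lemma~\ref{drift} is a variant of the transport estimates in \cite{IS1} and
\cite[Section~2]{IS2}, with a direct proof. Lemma~\ref{smooth} and its method of proof come
from \cite[Section~2]{IS1}. We prove both, and the only results on viscosity solutions that
we quote are two textbook facts.

\subsection*{Organization of the paper}
Section~\ref{s:drift} shows how the drift spreads a bound from a neighborhood of the origin.
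Section~\ref{s:qp} contains what we need about $V^c$, and Section~\ref{s:barrier} the barrier.
Propositions~\ref{A} and~\ref{B} are proved in Section~\ref{s:props}, and Theorem~\ref{main} in
Section~\ref{s:main}. The two quoted facts are stated in Appendix~\ref{s:app}.

\section{The effect of the drift}\label{s:drift}

Let $L$ be a Lipschitz constant of $b$. By Gronwall's inequality, for $t\ge0$ the map
$X(t,\cdot)$ is a bi-Lipschitz homeomorphism of $\R^n$, and $X(t,\cdot)-\mathrm{id}$ has
Lipschitz constant at most $\e^{Lt}-1$. By \eqref{h3} and the compactness of $\cO$,
\begin{equation}\label{flow}
X(t,\cO)\subset\gO\ \text{ for } t>0,\qquad
\lim_{t\to\infty}X(t,\cdot)=0\ \text{ uniformly on }\cO.
\end{equation}

The solution $u^\ep$ is annihilated by the linear operator
\[
\cL\phi:=\phi_t-\ep\tr[a(x,u^\ep(x,t))D^2\phi]-b(x)\cdot D\phi .
\]
If $\phi$ is of class $C^{2,1}$ near $(x,t)\in Q$, then
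\begin{equation}\label{touch}
\cL\phi(x,t)\le0\quad\text{if $\phi(y,s)\ge\phi(x,t)$ for all $(y,s)$ near $(x,t)$ with $s\le t$.}
\end{equation}
The weak maximum principle therefore holds for $\cL$, and $g_{\min}\le u^\ep\le g_{\max}$.

\begin{lem}\label{drift}
Let $r>0$ and $k<l$, and let $K\subset\cO$ be a compact set with $g<k$ on $K\cap\pl\gO$.
There is $T>0$ such that, for small $\ep$ and all $s\ge0$,
\[
u^\ep(\cdot,s)\le k\ \text{ in } B_r\quad\Longrightarrow\quad
u^\ep(\cdot,s+T)\le l\ \text{ on } K.
\]
\end{lem}

\begin{proof}
Choose $T>0$ with $X(T,\cO)\subset B_{r/2}$. By \eqref{flow}, the compact set
$X([0,T]\times K)$ meets $\pl\gO$ only in $K\cap\pl\gO$. Hence there is $\rho\in(0,r/2)$ such
that $g<k$ at all points of $\pl\gO$ within distance $\rho$ of this set. Fix $A>0$ with
$k+A\rho^2\ge g_{\max}$. Given $z\in K$, put, for $0\le t\le T$,
\[
y(t):=X(T-t,z),\qquad
q(x,s+t):=k+A\e^{2Lt}\bigl(|x-y(t)|^2+2n\theta^{-1}\ep t\bigr).
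\]
Since $\dot y=-b(y)$ and $\tr a\le n\theta^{-1}$,
\[
\cL q\ge2A\e^{2Lt}\bigl(L|x-y|^2-(b(x)-b(y))\cdot(x-y)\bigr)\ge0 .
\]
On the parabolic boundary of $\gO\times(s,s+T)$ we have $u^\ep\le k\le q$ where
$|x-y|<\rho$, and $u^\ep\le g_{\max}\le q$ elsewhere. The maximum principle gives
$u^\ep(z,s+T)\le k+2n\theta^{-1}AT\e^{2LT}\ep$, which is less than $l$ for small $\ep$.
\end{proof}

\section{Quasi-potentials}\label{s:qp}

Fix $c\in\R$ and $\kappa\in(0,1)$. If $c'$ is close enough to $c$, then
$\kappa a(\cdot,c)\le a(\cdot,c')$ on $\cO$, so that
\begin{equation}\label{kappa}
H^c(x,\kappa p)\le\kappa H^{c'}(x,p)\quad\text{for all }(x,p)\in\cO\times\R^n,
\end{equation}
and the same is true with $c$ and $c'$ interchanged. By maximality,
$\kappa V^{c}\le V^{c'}\le\kappa^{-1}V^c$ for such $c'$. In particular, $M$ is continuous.

The first lemma of this section provides the function from which the barrier is made.

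\begin{lem}\label{smooth}
For any $c\in\R$ and $\gamma>0$ there is $v\in C^2(\cO)$ such that $|v-V^c|<\gamma$ on $\cO$
and $H^c(x,Dv)<0$ on $\{x\in\cO:V^c(x)\ge\gamma\}$.
\end{lem}

\begin{proof}
Choose $r,T>0$ with $V^c<\gamma$ in $B_{2r}$ and $X(T,\cO)\subset B_r$. The Lipschitz function
$\ell(x):=\int_0^T|X(t,x)|\,dt$ satisfies
\[
b\cdot D\ell=|X(T,x)|-|x|\le r-|x|\quad\text{a.e. in }\gO,
\]
as one sees by differentiating along the flow. For $\sigma\in(0,1)$ let
$v_0:=(1-\sigma)V^c+\sigma^2\ell$. By Lemma~\ref{ae} and the convexity of $H^c(x,\cdot)$,
\[
H^c(x,Dv_0)\le\sigma H^c(x,\sigma D\ell)\le\sigma^2(C\sigma+r-|x|)=:F(x)
\quad\text{a.e. in }\gO,
\]
with $C$ independent of $\sigma$. Fix $\sigma$ so small that $|v_0-V^c|<\gamma$ on $\cO$ and
$C\sigma<r$. Then $F<0$ on the compact set $\{V^c\ge\gamma\}$.

It remains to smooth $v_0$. For $h>0$, the function $v_h:=v_0(X(h,\cdot))$ is Lipschitz on
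$U_h:=X(-h,\gO)$, which is an open neighborhood of $\cO$ by \eqref{flow}. Bi-Lipschitz maps
preserve null sets, so the chain rule gives $Dv_h(y)=(Dv_0)(X(h,y))+O(h)$ for a.e.\ $y\in U_h$.
Since $H^c$ is uniformly continuous on bounded sets, we get, uniformly as $h\to0$,
\[
H^c(x,Dv_h(y))\le F(x)+o(1)
\quad\text{for $x\in\cO$ and a.e. $y\in U_h$ with $|y-x|<h$.}
\]
Let $v$ be a mollification of $v_h$ with radius less than $h$ and than $\dist(\cO,\pl U_h)$.
Then $v=v_0+o(1)$ and, by Jensen's inequality, $H^c(x,Dv)\le F+o(1)$, uniformly on $\cO$.
Any sufficiently small $h$ will do.
\end{proof}

The second lemma will supply the contradiction in the proof of Proposition~\ref{B}.

\begin{lem}\label{height}
Let $w:\R^n\to[0,\infty)$ be bounded, upper semicontinuous and zero outside $\cO$.
Suppose that $H^c(x,-D\psi(x))\le0$ whenever $w(x)>0$, $\psi$ is $C^2$ near $x$, and $w-\psi$
has a strict local maximum at $x$. Then $w\le M(c)$.
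\end{lem}

\begin{proof}
Adding $|\cdot-x|^2$ to $\psi$, we may drop the word ``strict''. If $w-\psi$ has a local
maximum at a point $x$ with $w(x)=0$, then $\psi$ has a local minimum there and $D\psi(x)=0$.
Thus $w$ is a viscosity subsolution of $H^c(x,-Dw)=0$ in $\gO$. Moreover, at any local
maximum point $x\in\R^n$ of $w-\psi$,
\[
|D\psi(x)|<A:=1+\theta^{-1}\max_{\cO}|b|.
\]
For each $y\in\R^n$, the maximum of $w-A|\cdot-y|$ over $\R^n$ can therefore be attained only
at $y$. This means that $w$ is Lipschitz in $\R^n$, and consequently $w=0$ on $\pl\gO$.

By Lemma~\ref{ae}, $H^c(x,-Dw)\le0$ in $\gO$ outside a null set $N$, and $w(0)-w$ is a
viscosity subsolution of $H^c(x,Dv)=0$. Hence $w(0)-w\le V^c$, which on $\pl\gO$ gives
$w(0)\le M(c)$.

Finally, $b\cdot Dw\ge a(x,c)Dw\cdot Dw\ge0$ in $\gO\setminus N$. The maps $X(t,\cdot)$ are
bi-Lipschitz, so by Fubini's theorem a.e.\ $x\in\gO$ has $X(t,x)\notin N$ for a.e.\ $t>0$.
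For such $x$ the Lipschitz function $t\mapsto w(X(t,x))$ is nondecreasing and tends to $w(0)$.
Thus $w\le w(0)\le M(c)$ a.e.\ in $\gO$, and hence everywhere.
\end{proof}

\section{The barrier function}\label{s:barrier}

The point of the next lemma is that its condition on $u^\ep$ holds automatically wherever
$u^\ep$ is close to $c+\gd E^\ep$ with $\gd$ small.

\begin{lem}\label{barrier}
Let $c\in\R$ and $0<\mu<m$. There are $r,\gd_0>0$ and positive functions $E^\ep\in C^2(\cO)$
such that, as $\ep\to0$,
\begin{equation}\label{E1}
E^\ep\to0\ \text{ uniformly in } B_r,\qquad
E^\ep\to\infty\ \text{ uniformly on }\{V^c\ge m\},
\end{equation}
and, for small $\ep$, at every point of $Q$ where $|u^\ep-c|\le\gd_0(1+E^\ep)$,
\begin{equation}\label{E2}
\cL E^\ep\ge1-\e^{-E^\ep}-\e^{-\mu/\ep}.
\end{equation}
\end{lem}

\begin{proof}
Take $v$ from Lemma~\ref{smooth} with $\gamma:=(m-\mu)/5$, and define
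\[
E=E^\ep:=\log\bigl(1+\e^{(v-m+2\gamma)/\ep}\bigr).
\]
The function $v-m+2\gamma$ is larger than $\gamma$ on $\{V^c\ge m\}$ and smaller than
$-\mu-\gamma$ on $\{V^c<\gamma\}$, which is a neighborhood of $0$. This proves \eqref{E1}.

The function $h(s)=\log(1+\e^s)$ has $h'=1-\e^{-h}$ and $h''=\e^{-h}h'$. Therefore
$\cL E=-\ep^{-1}(1-\e^{-E})R$, where
\[
R:=\e^{-E}a(x,u^\ep)Dv\cdot Dv+b\cdot Dv+\ep\tr[a(x,u^\ep)D^2v]
\]
is bounded independently of $\ep$. On $\{V^c<\gamma\}$ we have
$0<1-\e^{-E}\le\e^{-(\mu+\gamma)/\ep}$. There both $\cL E$ and $1-\e^{-E}$ are
$o(\e^{-\mu/\ep})$ uniformly, and \eqref{E2} follows.

On $\{V^c\ge\gamma\}$ we have $H^c(x,Dv)\le-2\eta$ for some $\eta>0$. We claim that, for a
suitable $\gd_0$, the condition $|u^\ep-c|\le\gd_0(1+E)$ implies
\[
\e^{-E}a(x,u^\ep)Dv\cdot Dv\le a(x,c)Dv\cdot Dv+\eta .
\]
If $\e^{-E}\le\theta^2$, this holds because $\e^{-E}a(x,u^\ep)\le\theta I\le a(x,c)$.
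Otherwise $|u^\ep-c|\le\gd_0(1+2|\log\theta|)$, and it holds by the continuity of $a$ once
$\gd_0$ is small. Hence $R\le-\eta+O(\ep)\le-\ep$ for small $\ep$, and $\cL E\ge1-\e^{-E}$.
\end{proof}

\section{The proofs of Propositions \ref{A} and \ref{B}}\label{s:props}

\begin{proof}[Proof of Proposition~\ref{A}]
Fix $m\in(\gl,M(c))$, so that $K:=\{V^c\le m\}$ is a compact subset of $\gO$. Take $r$,
$\gd_0$ and $E^\ep$ from Lemma~\ref{barrier} with $\mu=\gl$, and let $0<\gd\le\gd_0/3$.
Since $g\le c+\gd$ near $0$, Lemma~\ref{drift} gives $T>0$ such that
$u^\ep(\cdot,T)\le c+2\gd$ on $K$ for small $\ep$. Set
\[
z^\ep(x,t):=c+\gd\bigl(2+t\e^{-\gl/\ep}+E^\ep(x)\bigr).
\]
By \eqref{E1}, $z^\ep>g_{\max}$ for $x\notin K$ and small $\ep$. Thus $z^\ep>u^\ep$ at time
$T$ and on $\pl\gO$.

Suppose that $z^\ep-u^\ep$ has a zero in $\cO\times[T,\e^{\gl/\ep}]$, and take one with $t$
minimal. There $x\in\gO$, $t>T$ and $|u^\ep-c|\le\gd(3+E^\ep)$. So \eqref{E2} gives
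$\cL(z^\ep-u^\ep)\ge\gd(1-\e^{-E^\ep})>0$, contrary to \eqref{touch}. Hence $u^\ep<z^\ep$ in
the whole cylinder. This proves the claim, because $E^\ep\le1$ in $B_r$ for small $\ep$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{B}]
\emph{Step 1: the gap.}
Since $G^+(c)<c$, by compactness there is $m>M(c)$ such that $g<c$ on $K\cap\pl\gO$, where
$K:=\{V^c\le m\}$. Decreasing $\mu$ only strengthens the assertion, so we assume
$M(c)<\mu<m$. Take $r$, $\gd_0$ and $E^\ep$ from Lemma~\ref{barrier}, and fix
$\kappa\in(0,1)$ with $\kappa\mu>M(c)$. Let $\gd\in(0,\gd_0/4]$ be so small that
\[
g\le c-4\gd\ \text{ on } K\cap\pl\gO,\qquad
\text{\eqref{kappa} holds whenever }|c'-c|\le5\gd .
\]

Given $\rho$ and $s_\ep$ as in the statement, Lemma~\ref{drift} provides $T>0$ such that
$u^\ep(\cdot,s_\ep+T)\le c+2\gd$ on $K$ for small $\ep$. We move the origin of time to
$s_\ep+T$ and define on $\overline Q$
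\[
f^\ep(x,t):=E^\ep(x)-2+6\exp(-t\e^{-\mu/\ep})-\frac{u^\ep(x,t)-c}{\gd}.
\]
For small $\ep$ we have $f^\ep\ge2$ on $\pl_{\mathrm p}Q$. For $x\in K$ this follows from
the bounds on $g$ and $u^\ep$ just stated, and for $x\notin K$ from \eqref{E1}.
At points of $Q$ where $\e^{-\mu/\ep}\le f^\ep\le1$, the definition of $f^\ep$ gives
\begin{equation}\label{near}
|u^\ep-c|\le\gd(4+E^\ep),
\end{equation}
so that \eqref{E2} applies and yields
\begin{equation}\label{Lf}
\cL f^\ep\ge1-\e^{-E^\ep}-7\e^{-\mu/\ep}\ge1-\e^{-E^\ep}-7f^\ep .
\end{equation}
As $E^\ep\le1$ in $B_r$ for small $\ep$, it suffices to show that $f^\ep>\e^{-\mu/\ep}$ on
$\overline Q$ for small $\ep$.

\smallskip
\emph{Step 2: the logarithm of the gap.}
Suppose this fails along a sequence $\ep\to0$, and let $t_\ep>0$ be the first time at which
$\min_{\cO}f^\ep(\cdot,t)=\e^{-\mu/\ep}$. Put
\[
w^\ep(x):=\max_{0\le t\le t_\ep}\bigl(-\ep\log f^\ep(x,t)\bigr)_+\quad\text{for }x\in\cO .
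\]
This function vanishes on $\pl\gO$, so its extension by zero is continuous in $\R^n$, and
$\max w^\ep=\mu$. Let $w$ be the upper half-relaxed limit of the $w^\ep$ along the sequence
(see Appendix~\ref{s:app}). It is nonnegative, upper semicontinuous and zero outside $\cO$,
and $\max w=\mu$ because $\cO$ is compact. We shall check that $\kappa w$ satisfies the
hypothesis of Lemma~\ref{height}. That lemma then gives $\kappa\mu\le M(c)$, a contradiction.

Let $w(\bar x)>0$, and let $w-\psi$ have a strict local maximum at $\bar x$, with $\psi$ of
class $C^2$ near $\bar x$. By Lemma~\ref{relax}, along a subsequence there are local maximum
points $x_\ep\to\bar x$ of $w^\ep-\psi$ with $0<w^\ep(x_\ep)\to w(\bar x)$. Choose
$\tau_\ep\in[0,t_\ep]$ such that
\[
\beta_\ep:=f^\ep(x_\ep,\tau_\ep)=\e^{-w^\ep(x_\ep)/\ep},
\]
and write $c_\ep:=u^\ep(x_\ep,\tau_\ep)$. Then $\e^{-\mu/\ep}\le\beta_\ep<1$, so
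$(x_\ep,\tau_\ep)\in Q$, and $\beta_\ep/\ep\to0$. For $x$ near $x_\ep$ and $0\le t\le t_\ep$,
\[
f^\ep(x,t)\ge\e^{-w^\ep(x)/\ep}\ge\beta_\ep\,\e^{(\psi(x_\ep)-\psi(x))/\ep},
\]
with equality at $(x_\ep,\tau_\ep)$. We apply \eqref{touch} to the difference of the two outer
terms and use \eqref{Lf}, to obtain
\begin{equation}\label{key}
1-\e^{-E^\ep(x_\ep)}-7\beta_\ep\le\cL f^\ep(x_\ep,\tau_\ep)
\le-\frac{\beta_\ep}{\ep}\Bigl(H^{c_\ep}\bigl(x_\ep,-D\psi(x_\ep)\bigr)+O(\ep)\Bigr).
\end{equation}

We use this inequality twice. Its right side tends to $0$, so $E^\ep(x_\ep)\to0$, and
\eqref{near} shows that $|c_\ep-c|\le5\gd$ for small $\ep$. Next, we discard the positive term
$1-\e^{-E^\ep(x_\ep)}$ and divide by $\beta_\ep/\ep$, which gives
$H^{c_\ep}(x_\ep,-D\psi(x_\ep))\le O(\ep)$. By \eqref{kappa} with $c'=c_\ep$, we get in the limit
\[
H^c\bigl(\bar x,-\kappa D\psi(\bar x)\bigr)\le0 .
\]
This is the hypothesis of Lemma~\ref{height} for $\kappa w$ and the test function $\kappa\psi$.
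\end{proof}

\section{The proof of the main theorem}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{main}]
The function $-u^\ep$ solves \eqref{pde} with the data $a(x,-c)$ and $-g$. This substitution
turns $M(c)$ into $M(-c)$ and $G^\pm(c)$ into $-G^\mp(-c)$, changes the signs of $c_0$, $c_1$
and $\bar c$, and preserves the hypotheses. It is therefore enough to prove that, for each
compact $K\subset\gO$,
\begin{equation}\label{goal}
\limsup_{\ep\to0}\,\max_K u^\ep(\cdot,\e^{\gl/\ep})\le\bar c(\gl).
\end{equation}

Call $k\in\R$ \emph{admissible} if there are $r>0$ and times $0\le s_\ep=o(\e^{\gl/\ep})$ such
that $u^\ep\le k$ in $B_r\times[s_\ep,\e^{\gl/\ep}]$ for small $\ep$. Let
$c^*\in[g_{\min},g_{\max}]$ be the infimum of the admissible numbers; every $k>c^*$ is
admissible. Lemma~\ref{drift}, with $c^*<k<l$ and $s=\e^{\gl/\ep}-T$, shows that the left side
of \eqref{goal} is at most $c^*$. So we must prove $c^*\le\bar c(\gl)$. We have two facts at
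our disposal.
\begin{enumerate}
\item[(i)] If $c\ge c_0$, and $M(c)>\gl$ or $G^+(c)<c$, then $c^*\le c$.
\item[(ii)] If $G^+(c^*)<c^*$, then $M(c^*)\ge\gl$.
\end{enumerate}
In (i), Proposition~\ref{A}, or Proposition~\ref{B} with $s_\ep=0$, shows that $c+5\gd$ is
admissible for all small $\gd>0$. If (ii) failed, we could apply Proposition~\ref{B} with
$c=c^*$, $\mu\in(M(c^*),\gl)$ and the times $s_\ep$ attached to the admissible number
$c^*+\gd$. Since $6\e^{-3}<1/2$, this would give $u^\ep\le c^*-\gd/2$ in a ball $B_r$ from the
time $s_\ep+T+3\e^{\mu/\ep}=o(\e^{\gl/\ep})$ on, contradicting the definition of $c^*$.

\smallskip
\emph{Case 1: $\gl<M(c_0)$.} By (i), $c^*\le c_0=\bar c(\gl)$.

\smallskip
\emph{Case 2: $\gl\ge M(c_0)$ and $c_1\ge c_0$.} We have $c^*\le c_1$. This is clear if
$c_1\ge g_{\max}$, and otherwise it follows from (i) and \eqref{g2}. So we may assume that
$\bar c(\gl)<c_1$. By continuity, $\bar c(\gl')<c_1$ for $\gl'>\gl$ close to $\gl$. The
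definition of $\bar c$ then gives $\bar c(\gl')\ge c_0$ and $M(\bar c(\gl'))=\gl'>\gl$.
By (i), $c^*\le\bar c(\gl')$, and we let $\gl'\downarrow\gl$.

\smallskip
\emph{Case 3: $\gl\ge M(c_0)$ and $c_1<c_0$.} By the definition of $c_1$, $G^+(c)<c$ on
$(c_1,c_0]$, so (i) gives $c^*\le c_0$. Suppose that $c^*>\bar c(\gl)$. Then $c^*>c_1$, whence
$G^+(c^*)<c^*$, and $M$ does not take the value $\gl$ on $[c^*,c_0]$. Since $M$ is continuous
and $M(c_0)\le\gl$, it follows that $M(c^*)<\gl$. This contradicts (ii).
\end{proof}

\appendix

\section{Two facts about viscosity solutions}\label{s:app}

For the first statement see \cite[Chapter II, Propositions 1.9 and 5.1]{BC}, and for the
second \cite[Chapter V, Lemma 1.6]{BC}.

\begin{fact}\label{ae}
Let $H\in C(\gO\times\R^n)$ be convex in its second variable. A locally Lipschitz function $v$
is a viscosity subsolution of $H(x,Dv)=0$ in $\gO$ if and only if $H(x,Dv)\le0$ a.e.\ in $\gO$.
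\end{fact}

The upper half-relaxed limit of a uniformly bounded sequence $\{w_j\}\subset C(\R^n)$ is the
upper semicontinuous function
\[
w(x):=\lim_{k\to\infty}\sup\{w_j(y):j\ge k,\ |y-x|\le1/k\}.
\]

\begin{fact}\label{relax}
With $w_j$ and $w$ as above, let $\psi$ be $C^2$ near $\bar x$ and let $w-\psi$ have a strict
local maximum at $\bar x$. Then, along a subsequence, there are local maximum points $x_j$ of
$w_j-\psi$ such that $x_j\to\bar x$ and $w_j(x_j)\to w(\bar x)$.
\end{fact}

\end{document}
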